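\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\title{The power map on configuration space and\\ stability of statistics for squarefree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremone}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fqbar}{\overline{\F}_q}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Church, Ellenberg and Farb relating the limiting statistics of squarefree polynomials over $\F_q$ to stable multiplicities in the cohomology of the configuration space of $\C$. The role of Frobenius is played by the map $z\mapsto z^q$ of the complex plane. The only topological inputs are the long exact sequence of a pair, the K\"unneth formula and Poincar\'e duality. We use no \'etale cohomology, no fixed point theorem, and no previous computation of the cohomology of configuration space.
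\end{abstract}

\section{Introduction}

This paper concerns two objects attached to an integer $n\geq 0$. The first is the manifold
\[\PConf_n(\C)=\big\{(z_1,\ldots,z_n)\in \C^n\,\big|\,z_a\neq z_b\text{ for }a\neq b\big\},\]
whose rational cohomology groups are representations of the symmetric group $S_n$. The second is the finite set $\Conf_n(\F_q)$ of monic squarefree polynomials of degree $n$ in $\F_q[T]$. Our purpose is to prove by elementary means the main theorem of Church--Ellenberg--Farb \cite{CEF}, which compares the two as $n\to\infty$.

\para{Polynomial statistics} A polynomial $P\in\Q[x_1,x_2,\ldots]$ can be evaluated on both sides. For $f\in\Conf_n(\F_q)$ we obtain $P(f)$ by taking $x_k$ to be the number of irreducible factors of $f$ of degree $k$. For $\sigma\in S_n$ we obtain $\chi_P(\sigma)$ by taking $x_k$ to be the number of $k$-cycles of $\sigma$. We give $x_k$ degree $k$, and for an $S_n$-representation $V$ we put
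\[\langle\chi_P,V\rangle=\frac{1}{n!}\sum_{\sigma\in S_n}\chi_P(\sigma)\tr(\sigma:V).\]

\begin{theoremone}[{\bf Stability of polynomial statistics}]
\label{th:main}
Let $P\in\Q[x_1,x_2,\ldots]$. For each $i\geq 0$, the number $\langle\chi_P,H^i(\PConf_n(\C))\rangle$ takes a single value $\langle\chi_P,H^i(\PConf(\C))\rangle$ for all
\[n\geq \min(2i,\,i+1)+\deg P.\]
Moreover, for every prime power $q$,
\[\lim_{n\to\infty}q^{-n}\sum_{f\in\Conf_n(\F_q)}P(f)=\sum_{i=0}^\infty(-1)^i\frac{\langle\chi_P,H^i(\PConf(\C))\rangle}{q^i},\]
where the limit exists and the series converges absolutely.
\end{theoremone}

This is \cite[Theorem 1]{CEF}, where the range is $n\geq 2i+\deg P$. The range $n\geq i+1+\deg P$ is due to Chen \cite{Chen}, refining a result of Hersh--Reiner \cite{HR}; it costs us no extra work.

\para{Earlier proofs} The theorem has two parts: an exact formula for each $n$ (Theorem~\ref{th:exact} below), and a passage to the limit. In \cite{CEF} the exact formula comes from the Grothendieck--Lefschetz theorem, a comparison of \'etale with singular cohomology, and the determination of the eigenvalues of Frobenius. The limit is handled with FI-modules \cite{FI} and the Lehrer--Solomon decomposition of the cohomology \cite{LS}.

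Chen \cite{Chen}, extending calculations of Fulman \cite{Fulman}, showed that once the exact formula is granted, the limit can be handled with generating functions. Hyde \cite{Hyde} derived the exact formula without algebraic geometry. His starting point is a known product formula for the characters of $H^*(\PConf_n(\C))$, which goes back to work on hyperplane complements \cite{Lehrer87} and on the homology of the partition lattice \cite{CHR}. The simplest earlier proof of Theorem~\ref{th:main} that we know is obtained by combining \cite{Hyde} and \cite{Chen}. However, the product formula is equivalent to the exact formula (see \cite[\S3]{HL}), so that proof still rests on a separate computation of all these characters.

\para{The power map} Our simplification is a direct proof of the exact formula. The map $z\mapsto z^q$ does not act on $\PConf_n(\C)$, since it can make points collide. It does act on the one-point compactification, where collisions are sent to $\infty$. Two short inductions then show that it behaves as Frobenius would. It has just one eigenvalue in each cohomological degree, and its Lefschetz numbers satisfy the same recursion as the point counts over $\F_q$. Table A summarizes what this replaces.

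\begin{center}
\small
\begin{tabular}{lll}
&\underline{Exact formula}&\underline{Passage to the limit}\\[6pt]
\cite{CEF}&\'etale trace formula, comparison&FI-modules and the\\
&theorem, Frobenius eigenvalues&Lehrer--Solomon theorem\\[6pt]
\cite{Hyde} with \cite{Chen}&character formula for $H^*(\PConf_n(\C))$,&multivariable Euler product,\\
&necklace polynomials&necklace polynomials\\[6pt]
this paper&Lemmas~\ref{lem:eigen} and \ref{lem:count}&one count (Proposition~\ref{pr:formula})
\end{tabular}

\medskip
Table A
\end{center}

Several of the ideas have been used before. Gadish--Hainaut \cite[\S2.2]{GH} study the action of non-injective maps on compactified configuration spaces, including those of spheres. Crabb \cite[\S5]{Crabb} reduces the Lefschetz numbers of such actions to counts on finite sets by an induction over set partitions. Lemma~\ref{lem:count} is an instance of that method; see Getzler \cite{Getzler} for related formulas in Hodge theory. Lemma~\ref{lem:eigen} is a topological counterpart of the results of Lehrer \cite{Lehrer92} and Kim \cite{Kim} on Frobenius eigenvalues, proved by the familiar deletion--restriction induction. Reading off characters from twisted point counts is the method of \cite{Lehrer92,KL}, and power maps are a well-known substitute for Frobenius on toric varieties (see e.g.\ \cite{Totaro}). What we contribute is the observation that these ideas, applied to $z\mapsto z^q$, prove Theorem~\ref{th:main} from first principles. None of the results just mentioned is assumed below.

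\para{Outline of paper} Section~\ref{s:exact} constructs the action of the power map and proves the exact formula. Section~\ref{s:stab} counts the squarefree multiples of a fixed polynomial and deduces Theorem~\ref{th:main}.

\section{The twisted Grothendieck--Lefschetz formula via the power map}
\label{s:exact}

Fix a prime power $q$, and abbreviate $U_n=\PConf_n(\C)$. All cohomology has coefficients in $\Q$. In this section we prove the following formula, which is \cite[Proposition 4.1]{CEF}.

\begin{theorem}[{\bf Exact formula}]
\label{th:exact}
For every $n\geq 0$ and every $P\in\Q[x_1,x_2,\ldots]$,
\[\sum_{f\in\Conf_n(\F_q)}P(f)=\sum_{i}(-1)^iq^{n-i}\big\langle\chi_P,H^i(U_n)\big\rangle.\]
\end{theorem}

\subsection{Background on compactly supported cohomology}

We recall some textbook facts (see e.g.\ \cite[Chapters 5 and 6]{Spanier}). Let $X$ be a locally compact Hausdorff space, with one-point compactification $X^+=X\cup\{\infty\}$. Then $H^*_c(X)$ is the reduced \v{C}ech cohomology of $X^+$, so every continuous map $g\colon X^+\to X^+$ fixing $\infty$ acts on it. If $H_c^*(X)$ is finite-dimensional, we write
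\[L(g,X)=\sum_j(-1)^j\tr\big(g^*:H^j_c(X)\big).\]

Suppose that $Z\subset X$ is closed and $g(Z^+)\subset Z^+$. Then $g$ descends to $X^+/Z^+=(X-Z)^+$, and it acts on the long exact sequence
\begin{equation}
\label{eq:les}
\cdots\to H^{j-1}_c(Z)\to H^j_c(X-Z)\to H^j_c(X)\to H^j_c(Z)\to\cdots
\end{equation}
Hence if $H^*_c(Z)$ and $H^*_c(X-Z)$ are finite-dimensional, so is $H^*_c(X)$, and
\begin{equation}
\label{eq:add}
L(g,X)=L(g,Z)+L(g,X-Z).
\end{equation}

Compactification takes finite disjoint unions to wedge sums and products to smash products. The K\"unneth isomorphism $H^j_c(X\times\C)\cong H^{j-2}_c(X)\otimes H^2_c(\C)$ is natural for pointed self-maps of $X^+$ and of $\C^+=S^2$. Finally, if $X$ is an oriented manifold of dimension $2n$, Poincar\'e duality identifies $H^i(X)$ with the dual of $H^{2n-i}_c(X)$, equivariantly for orientation-preserving homeomorphisms.

\subsection{The action of the power map}

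The map $z\mapsto z^q$ of $\C$ is proper of degree $q$, so it acts on $H^2_c(\C)=\Q$ by $q$. Let $\phi\colon\C^n\to\C^n$ be the proper map
\[\phi(z_1,\ldots,z_n)=(z_1^q,\ldots,z_n^q).\]
Equal coordinates remain equal under $\phi$, so $\phi$ maps the closed set $\C^n-U_n$ into itself. It therefore descends to a continuous pointed map $F\colon U_n^+\to U_n^+$, given on $U_n$ by
\[F(z)=\begin{cases}\phi(z)&\text{if }z_1^q,\ldots,z_n^q\text{ are distinct,}\\ \infty&\text{otherwise.}\end{cases}\]
Both $\phi$ and $F$ commute with the action $(\sigma z)_{\sigma(a)}=z_a$ of $S_n$.

\begin{lemma}[{\bf Eigenvalues of the power map}]
\label{lem:eigen}
The space $H^*_c(U_n)$ is finite-dimensional, and $F^*-q^{j-n}$ is nilpotent on $H^j_c(U_n)$.
\end{lemma}

\begin{proof}
We induct on $n$. The space $U_0$ is a point and $F$ is the identity, so let $n\geq 1$. Put $X=U_{n-1}\times\C$, and let $g$ be the self-map of $X^+=U_{n-1}^+\wedge\C^+$ given by $F$ on the first factor and by $z\mapsto z^q$ on the second.

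For $1\leq a\leq n-1$ let $Z_a\subset X$ be the closed set where $z_n=z_a$. These sets are disjoint, and projection identifies each with $U_{n-1}$. The map $g$ preserves each $Z_a^+$ and acts on it as $F$. The complement of $Z=\bigsqcup_a Z_a$ in $X$ is $U_n$, and the map that $g$ induces on $U_n^+$ is again $F$. Thus \eqref{eq:les} gives a $g$-equivariant exact sequence
\[H^{j-1}_c(U_{n-1})^{\oplus(n-1)}\longrightarrow H^j_c(U_n)\longrightarrow H^{j-2}_c(U_{n-1})\otimes H^2_c(\C).\]
By induction the outer terms are finite-dimensional, and vanish for all but finitely many $j$. Every eigenvalue on the left is $q^{(j-1)-(n-1)}$, and every eigenvalue on the right is $q^{(j-2)-(n-1)}\cdot q$. Both numbers equal $q^{j-n}$, and the lemma follows.
\end{proof}

\subsection{Lefschetz numbers and point counts}

For $\sigma\in S_n$, let $N(\sigma)$ be the number of tuples $(y_1,\ldots,y_n)$ of \emph{distinct} elements of $\Fqbar$ satisfying
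\begin{equation}
\label{eq:twisted}
y_a^q=y_{\sigma(a)}\qquad\text{for all }a.
\end{equation}

\begin{lemma}[{\bf The power map counts points}]
\label{lem:count}
For every $\sigma\in S_n$ we have $L(\sigma F,U_n)=N(\sigma)$.
\end{lemma}

\begin{proof}
Both sides are $1$ when $n=0$, so let $n\geq 1$. We show that they satisfy the same recursion. Define the \emph{pattern} of an $n$-tuple to be the set partition of $\{1,\ldots,n\}$ in which $a$ and $b$ share a block exactly when the $a$th and $b$th entries agree. For a set partition $\pi$, write $|\pi|$ for the number of blocks, and order the blocks by their least elements. If $\sigma\pi=\pi$, let $\sigma_\pi\in S_{|\pi|}$ be the induced permutation of the blocks.

\smallskip
\emph{Over $\Fqbar$.} Without the requirement of distinctness, \eqref{eq:twisted} has $q^n$ solutions, since a solution amounts to one element of $\F_{q^k}$ for each $k$-cycle of $\sigma$. The pattern $\pi$ of a solution is $\sigma$-invariant, because $y_a=y_b$ if and only if $y_a^q=y_b^q$. Recording one entry from each block shows that there are $N(\sigma_\pi)$ solutions with a given invariant pattern $\pi$. Therefore
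\begin{equation}
\label{eq:recN}
q^n=\sum_{\sigma\pi=\pi}N(\sigma_\pi).
\end{equation}

\emph{Over $\C$.} The only nonzero group $H^j_c(\C^n)$ is $H^{2n}_c(\C^n)=\Q$. On it $\phi$ acts by $q^n$, and $\sigma$ acts trivially because it preserves orientation. So $L(\sigma\phi,\C^n)=q^n$. Let $Y_k\subset\C^n$ be the closed set of tuples with at most $k$ distinct entries. The map $\sigma\phi$ preserves the filtration $\emptyset=Y_0\subset\cdots\subset Y_n=\C^n$.

Let $U_\pi\cong U_{|\pi|}$ be the set of points of $\C^n$ with pattern $\pi$. The difference $Y_k-Y_{k-1}$ is the disjoint union of the $U_\pi$ with $|\pi|=k$. Each of these is closed in $Y_k-Y_{k-1}$, being its intersection with a linear subspace. Hence
\[(Y_k-Y_{k-1})^+=\bigvee_{|\pi|=k}U_\pi^+\qquad\text{and}\qquad H^*_c(Y_k-Y_{k-1})=\bigoplus_{|\pi|=k}H^*_c(U_\pi).\]
The map induced by $\sigma\phi$ on this wedge sends $z\in U_\pi$ to $\sigma\phi(z)$ if $\phi(z)$ still has pattern $\pi$, and to $\infty$ otherwise. It thus carries $U_\pi^+$ into $U_{\sigma\pi}^+$, so only the summands with $\sigma\pi=\pi$ contribute to its trace. On such a summand it is the map $\sigma_\pi F$ of $U_k^+$. Applying \eqref{eq:add} at each step of the filtration gives
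\begin{equation}
\label{eq:recL}
q^n=\sum_{\sigma\pi=\pi}L(\sigma_\pi F,U_{|\pi|}).
\end{equation}

The partition into singletons contributes $N(\sigma)$ to \eqref{eq:recN} and $L(\sigma F,U_n)$ to \eqref{eq:recL}. Every other partition has $|\pi|<n$, so by induction it contributes equally to both sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
On $H^{2n-i}_c(U_n)$ the operator $F^*-q^{n-i}$ is nilpotent by Lemma~\ref{lem:eigen}. It commutes with $\sigma^*$, so their product is nilpotent and has trace $0$. Thus
\[\tr\big(\sigma F:H^{2n-i}_c(U_n)\big)=q^{n-i}\tr\big(\sigma:H^{2n-i}_c(U_n)\big)=q^{n-i}\tr\big(\sigma:H^i(U_n)\big).\]
The second equality is Poincar\'e duality, together with the fact that $\sigma$ is conjugate to $\sigma^{-1}$. Lemma~\ref{lem:count} now reads
\begin{equation}
\label{eq:char}
N(\sigma)=\sum_i(-1)^iq^{n-i}\tr\big(\sigma:H^i(U_n)\big).
\end{equation}

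For distinct $y_1,\ldots,y_n\in\Fqbar$, the polynomial $f=\prod_a(T-y_a)$ lies in $\F_q[T]$ exactly when \eqref{eq:twisted} holds for some $\sigma\in S_n$. This $\sigma$ is then unique, and its $k$-cycles correspond to the irreducible factors of $f$ of degree $k$, so $P(f)=\chi_P(\sigma)$. Since the roots of each $f\in\Conf_n(\F_q)$ can be ordered in $n!$ ways,
\[\sum_{f\in\Conf_n(\F_q)}P(f)=\frac{1}{n!}\sum_{\sigma\in S_n}\chi_P(\sigma)N(\sigma).\]
Substituting \eqref{eq:char} completes the proof.
\end{proof}

\para{Example (a 3-cycle)} A 3-cycle $\sigma\in S_3$ preserves only the partition into singletons and the partition with one block. The recursion gives $L(\sigma F,U_3)=N(\sigma)=q^3-q$. By \eqref{eq:char}, the traces of $\sigma$ on $H^0(U_3)$, $H^1(U_3)$ and $H^2(U_3)$ are $1$, $0$ and $-1$.

\section{Stabilization of multiplicities and point counts}
\label{s:stab}

Given $P$, we record the multiplicities for each $n$ in the polynomial
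\[A_n(t)=\sum_i\big\langle\chi_P,H^i(U_n)\big\rangle(-t)^i\in\Q[t].\]
It does not depend on $q$, and Theorem~\ref{th:exact} says that
\begin{equation}
\label{eq:A}
A_n(1/q)=q^{-n}\sum_{f\in\Conf_n(\F_q)}P(f)\qquad\text{for every prime power }q.
\end{equation}
Theorem~\ref{th:main} concerns the convergence of $A_n(t)$ in two senses: coefficient by coefficient, and at $t=1/q$. We will read both from one formula.

\subsection{Counting squarefree multiples}

Let $\mu=(\mu_1,\mu_2,\ldots)$ be a finitely supported sequence of nonnegative integers, and put
\[\binom{x}{\mu}=\prod_k\binom{x_k}{\mu_k},\qquad r=\deg\binom{x}{\mu}=\sum_kk\mu_k,\qquad C(t)=\prod_k(1+t^k)^{-\mu_k}.\]
Let $C_m(t)$ be the sum of the terms of degree at most $m$ in the power series $C(t)$, so that $C_m=0$ for $m<0$. The next result is a form of Chen's generating function \cite[Theorem 1]{Chen}. The count behind it appears for linear and quadratic factors in \cite[\S4]{CEF}.

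\begin{proposition}[{\bf Dependence on \boldmath$n$}]
\label{pr:formula}
If $P=\binom{x}{\mu}$, then for all $m\geq 0$,
\[A_{r+m}(t)=A_r(t)\big(C_m(t)-t\,C_{m-2}(t)\big).\]
\end{proposition}

\begin{proof}
Both sides are polynomials, so it is enough to prove equality at $t=1/q$ for every prime power $q$. Say that a monic squarefree $g\in\F_q[T]$ has \emph{type $\mu$} if it has exactly $\mu_k$ irreducible factors of degree $k$ for each $k$. Such a $g$ has degree $r$. For squarefree $f$, the value $P(f)$ is the number of divisors of $f$ of type $\mu$. In particular, \eqref{eq:A} with $n=r$ shows that there are $q^rA_r(1/q)$ polynomials of type $\mu$.

Given $g$ of type $\mu$, let $s_m$ be the number of monic squarefree polynomials $h$ of degree $m$ that are coprime to $g$. Every monic polynomial is uniquely a product $a^2bh$ of monic polynomials, where $a$ is arbitrary, $b$ divides $g$, and $h$ is squarefree and coprime to $g$. Counting by degree gives
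\[\frac{1}{1-qu}=\frac{1}{1-qu^2}\cdot\prod_k(1+u^k)^{\mu_k}\cdot\sum_{m\geq 0}s_mu^m.\]
Thus $\sum s_mu^m=(1-qu^2)\,C(u)/(1-qu)$. The coefficient of $u^m$ in $C(u)/(1-qu)$ is $q^mC_m(1/q)$, so
\[s_m=q^m\big(C_m(1/q)-q^{-1}C_{m-2}(1/q)\big),\]
independently of $g$. Finally, the sum of $P(f)$ over $f\in\Conf_{r+m}(\F_q)$ counts the factorizations $f=gh$ with $g$ of type $\mu$. It therefore equals $q^rA_r(1/q)\cdot s_m$ (and it is $0$, as is $A_r(1/q)$, if there is no such $g$). Now divide by $q^{r+m}$ and apply \eqref{eq:A}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The polynomial $\binom{x}{\mu}$ is a nonzero multiple of $\prod x_k^{\mu_k}$ plus terms of lower degree. Hence any $P$ is a linear combination of polynomials $\binom{x}{\mu}$ of degree at most $\deg P$, and by linearity we may assume that $P=\binom{x}{\mu}$. Write $n=r+m$ with $m\geq 0$, and consider the power series
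\begin{equation}
\label{eq:limit}
A_\infty(t)=A_r(t)\,(1-t)\,C(t).
\end{equation}
By Proposition~\ref{pr:formula},
\begin{equation}
\label{eq:tail}
A_\infty-A_{n}=A_r\cdot\big((C-C_m)-t\,(C-C_{m-2})\big).
\end{equation}

The right side of \eqref{eq:tail} is divisible by $t^{\max(m,1)}$. So $A_n$ and $A_\infty$ have the same coefficient of $t^i$ whenever $i=0$ or $m\geq i+1$; that is, whenever $n\geq\min(2i,i+1)+\deg P$. This proves the first claim, and shows that
\[A_\infty(t)=\sum_{i=0}^\infty\big\langle\chi_P,H^i(\PConf(\C))\big\rangle(-t)^i.\]

The series $C(t)$ is a finite product of geometric series, so it converges absolutely for $|t|<1$. The same is then true of $A_\infty(t)$, and at $t=1/q$ both tails in \eqref{eq:tail} tend to $0$ as $m\to\infty$. Thus $A_n(1/q)\to A_\infty(1/q)$, which by \eqref{eq:A} is the second claim.
\end{proof}

\para{Example (linear and quadratic factors)} For $P=x_1$ we have $A_1=1$, so \eqref{eq:limit} gives
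\[A_\infty(t)=\frac{1-t}{1+t}=1-2t+2t^2-2t^3+\cdots.\]
The stable multiplicity of the permutation representation $\Q^n$ in $H^i$ is therefore $2$ for all $i\geq 1$. For each of $\binom{x_1}{2}$ and $x_2$ there are $(q^2-q)/2$ polynomials of the corresponding type, so $A_2=(1-t)/2$. For the character $P=\binom{x_1}{2}-x_2$ of $\bigwedge^2\Q^n$ we obtain
\[A_\infty(t)=\frac{(1-t)^2}{2}\left(\frac{1}{(1+t)^2}-\frac{1}{1+t^2}\right)=-t+4t^2-7t^3+8t^4-9t^5+\cdots.\]
Both answers agree with the computations in \cite[\S4]{CEF}.

\end{document}
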